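# Efficient Inference in Panel Predictive Regressions: How Wide Can the Panel Be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a panel predictive regression with $n$ units and $T$ periods, the Double IVX estimator of Liao, Mei and Shi removes the Nickell–Stambaugh bias when $n=O(T)$, but its rate of convergence is suboptimal near a unit root. We propose an estimator whose $t$-statistic is asymptotically standard normal whenever $\log n=o(T)$, uniformly from stationary to locally explosive regressors. It has the optimal rate. Under a mild bound on the regressor's fixed effect, it also attains the Gaussian efficiency bound. The growth condition is sharp, since no estimator attains this bound if $\log n/T$ does not vanish. The optimal rate survives when $\log n/T$ is small and is unattainable when $\log n/T$ is large.

## 1 Introduction

Pooling many units makes weak predictability easier to detect, but it also makes small biases matter. With fixed effects and a persistent regressor, the biases of Nickell (1981) and Stambaugh (1999) combine and invalidate the $t$-test based on the within-group (WG) estimator.

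The model is
$$y_{i,t}=\mu_i+\beta x_{i,t-1}+e_{i,t},\qquad x_{i,t}=\alpha_i+\delta_{i,t},\qquad \delta_{i,t}=\rho\delta_{i,t-1}+v_{i,t},\tag{1}$$
for $i\le n$ and $1\le t\le T$, with $x_{i,0}$ observed. The error $v_{i,t}$ is serially correlated in an unknown way and is correlated with $e_{i,t}$. We measure persistence by
$$\tau=\min\{T,\,|1-\rho|^{-1}\}.$$
If $\rho=1+c/T^{\gamma}$, then $\tau\asymp T^\gamma$.

Liao, Mei and Shi (2024, revised version; henceforth LMS) prove that the $t$-statistic of their Double IVX (DIVX) estimator is asymptotically normal, uniformly in $\rho$, when $n/T\to c\in[0,\infty)$. For local unit roots they allow $n=o(T^{3/2})$. The rate of DIVX is $\sqrt{nT^{1+\min(\theta,\gamma)}}$, where $\theta<1$ is a tuning parameter.

One would like an estimator that is uniformly normal, has the smallest possible variance, and needs no restriction on $(n,T)$. We determine how much of this is possible.

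1. When $\log n=o(T)$, our estimator is uniformly normal at the rate $\sqrt{nT\tau}$, and it attains the Gaussian efficiency bound (Theorems 1 and 2).
2. Normality at this rate continues to hold for $\log n\le cT$ with $c$ small. A capped version gives valid inference for all $(n,T)\to\infty$ (Corollary 1).
3. The unrestricted statement is false. Efficiency requires $\log n=o(T)$, and the optimal rate requires $\log n=O(T)$ (Theorem 3).

The estimator does not subtract an estimated bias. It uses moments whose bias is zero or exponentially small. Near unity, we write the regressor as a sum of its innovations and demean each innovation's contribution using only dates far from that innovation.

**Literature review.** Hahn and Kuersteiner (2002) obtain efficient bias-corrected estimators for stationary panel autoregressions with comparable $n$ and $T$. Hjalmarsson (2008, 2010) develops bias correction and recursive demeaning for local-to-unity panel predictive regressions under sequential limits. Andrews, Li and Zheng (2026) give conservative, identification-robust intervals for fixed $T$. The closest result to ours is that of LMS, which builds on the IVX method of Phillips and Magdalinos (2009).

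Several of our ingredients are known. Away from unity we use the forward and backward demeaning of Hayakawa (2009) and Westerlund, Karabiyik and Narayan (2017). Leave-out demeaning is taken from Mikusheva, Sølvsten and Jing (2025). We apply it to the regressor's innovations rather than its levels, which makes past dates usable as well as future ones. Our estimator of $\rho$ uses the level moments of Arellano and Bover (1995) and Blundell and Bond (1998). Adjusting the outcome for the regressor's innovation follows Phillips and Hansen (1990), Amihud and Hurvich (2004), and Campbell and Yogo (2006). Letting the data choose between instruments follows Magdalinos and Petrova (2024).

**Layout.** Section 2 presents the assumptions and the estimator, and Section 3 states the results. Appendix A proves them using the lemmas of Appendix B.

**Notations.** We write $\|\cdot\|_p$ for the $L^p$ norm, $|\cdot|_p$ for the $\ell^p$ norm, and $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product of arrays. A tilde denotes deviation from the average over $t=1,\dots,T$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on the constants in the assumptions. We put $\nu=\sqrt{T\tau}$ and drop the index $i$ for a generic unit.

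## 2 Panel Predictive Regression

### 2.1 Setup

Fix $C_0>2$, $q\in(0,1)$, $\xi\in(0,1/2)$, and a function $\chi$ with $\chi(M)\to0$ as $M\to\infty$. Units are i.i.d., their law may depend on $(n,T)$, and $\mu_i$ is unrestricted.

**Assumption 1 (Root and initial values).** $\rho\in[-1+1/C_0,\,1+C_0/T]$, $\mathbb E(\alpha\delta_0)=0$, and $\mathbb E(\alpha v_t)=0$ for $t\ge1$. Moreover,
$$\mathbb E(\alpha^4+\delta_0^4)\le C_0\tau^2,\qquad \mathbb E[(T+\alpha^2)\delta_0^2]\le C_0T^{2-\xi}.$$

**Assumption 2 (Innovations).** Let $w_t=(e_t,\varepsilon_t)'$ and $v_t=\sum_{j\ge0}g_j'w_{t-j}$, where $|g_j|\le C_0q^j$. Let $\mathcal F_t=\sigma(\alpha,\delta_0,w_s:s\le t)$.

(i) $\{w_t\}_{t\in\mathbb Z}$ is a martingale difference sequence with constant variance $\Sigma$, and $\mathbb E(w_t\mid\mathcal F_{t-1})=0$ for $t\ge1$.

(ii) For all $t,m,M$, we have $\mathbb E|w_t|^4\le C_0$, $\mathbb E[|w_t|^4\mathbf 1\{|w_t|>M\}]\le\chi(M)$, and $\|\sum_{s=t+1}^{t+m}(w_sw_s'-\Sigma)\|_2\le C_0\sqrt m$.

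(iii) $\mathbb E(e_t^2\mid\mathcal F_{t-1})\ge1/C_0$ for $t\ge1$. The long-run innovation $\eta_t=(\sum_jg_j)'w_t$ has variance $\omega^2\ge1/C_0$.

Let $\mathcal P$ be the class of laws satisfying both assumptions. Define
$$\sigma_e^2=\mathbb Ee_t^2,\qquad \varrho=\operatorname{corr}(e_t,\eta_t),\qquad \phi=\mathbb E(e_t\eta_t)/\omega^2.$$

**Remark 1.** After shifting the time index by one, the assumptions of LMS imply ours, with one exception. (We read them as including $\omega^2>0$, which their limit theory uses.) The exception is the bound $\mathbb E(\alpha^2\delta_0^2)\lesssim T^{2-\xi}$. Under their assumptions it holds automatically if $\alpha$ and $\delta_0$ are independent, or if either has a bounded fourth moment. In the other direction, we need neither strict stationarity nor a GARCH structure, and past values of $e_t$ may enter $v_t$.

### 2.2 Recursive demeaning away from unity

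Let
$$z^\circ_{i,t}=x_{i,t-1}-\frac1t\sum_{j=0}^{t-1}x_{i,j},\qquad \zeta_{i,t}=z^\circ_{i,t}-\sum_{s=1}^t\frac{z^\circ_{i,s}}{T-s+1},\qquad \hat\beta^{R}=\frac{\sum_{i,t}\zeta_{i,t}y_{i,t}}{\sum_{i,t}\zeta_{i,t}x_{i,t-1}}.$$
The instrument $\zeta_{i,t}$ is predetermined and sums to zero over $t$, so its moment is exactly unbiased. It becomes weak when $\tau\asymp T$, so a second estimator is needed there.

### 2.3 Leave-out demeaning near unity

Choose an integer gap $G\ge1$. Estimate $\rho$ by
$$\hat\rho=\frac{\sum_i\sum_{t=G+2}^T(x_{i,t-G-1}-x_{i,0})x_{i,t}}{\sum_id_i},\qquad d_i=\sum_{t=G+2}^T(x_{i,t-G-1}-x_{i,0})x_{i,t-1}.$$
For $1\le r,s\le T$, let $\mathcal S_r=\{s\le T:|s-r|>G\}$ and define
$$k_a(r,s)=a^{s-1-r}\mathbf 1\{s>r+G\},\qquad K_a(r,s)=\Big(k_a(r,s)-\frac{1}{\#\mathcal S_r}\sum_{t\in\mathcal S_r}k_a(r,t)\Big)\mathbf 1\{s\in\mathcal S_r\}.$$
The leave-out instrument is
$$z_{i,s}(a)=\sum_{r=1}^TK_a(r,s)(x_{i,r}-ax_{i,r-1}).$$
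It sums to zero over $s$. At $a=\rho$, it pairs the error at date $s$ only with values of $v_r$ more than $G$ periods away.

Write $\hat z_{i,t}=z_{i,t}(\hat\rho)$ and $\hat v_{i,t}=x_{i,t}-\hat\rho x_{i,t-1}$. To estimate $\phi$, let $\check\beta=\sum_{i,t}\hat z_{i,t}y_{i,t}/\sum_{i,t}\hat z_{i,t}x_{i,t-1}$, $\check e_{i,t}=\tilde y_{i,t}-\check\beta\tilde x_{i,t-1}$, and $m=\lfloor\sqrt T\rfloor$. Set
$$\hat\phi=\frac{\sum_i\sum_{t=0}^{T-m}(x_{i,t+m}-x_{i,t})\sum_{s=t+1}^{t+m}\check e_{i,s}}{\sum_i\sum_{t=0}^{T-m}(x_{i,t+m}-x_{i,t})^2},\qquad \hat\beta^{L}=\frac{\sum_{i,t}\hat z_{i,t}(y_{i,t}-\hat\phi\hat v_{i,t})}{\sum_{i,t}\hat z_{i,t}x_{i,t-1}}.$$

### 2.4 The combined estimator

**Algorithm 1.**

*Step 1 (Weight).* Compute
$$\hat\lambda=\frac{\sum_{i,t}(\Delta x_{i,t})^2}{\sum_i(x_{i,T}-x_{i,0})^2},\qquad \lambda_0=\min\{\log T,\sqrt{T/G}\},\qquad \hat p=\min\{1,\max\{0,\,2-\hat\lambda/\lambda_0\}\}.$$

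*Step 2 (Estimate).* Set $\hat\beta=\hat p\hat\beta^L+(1-\hat p)\hat\beta^R$, omitting any term with weight zero.

*Step 3 (Standard error).* Set $\hat\varsigma=n^{-1}(\sum_i\hat\psi_i^2)^{1/2}$, where $\hat\psi_i=\hat p\hat\psi_i^L+(1-\hat p)\hat\psi_i^R$ and
$$\hat\psi_i^R=\frac{\sum_t\zeta_{i,t}(y_{i,t}-\hat\beta^Rx_{i,t-1})}{n^{-1}\sum_{j,t}\zeta_{j,t}x_{j,t-1}},$$
$$\hat\psi_i^L=\frac{\sum_t\hat z_{i,t}(y_{i,t}-\hat\phi\hat v_{i,t}-\hat\beta^Lx_{i,t-1})}{n^{-1}\sum_{j,t}\hat z_{j,t}x_{j,t-1}}+\hat\phi\,\frac{\sum_{t\ge G+2}(x_{i,t-G-1}-x_{i,0})\hat v_{i,t}}{n^{-1}\sum_jd_j}.$$

*Step 4 (Inference).* Compare $(\hat\beta-\beta_0)/\hat\varsigma$ with standard normal quantiles.

## 3 Asymptotic Theory

### 3.1 Asymptotic guarantees

Let $Q=\sum_t\mathbb E\delta_{t-1}^2$, $\tilde Q=\sum_t\mathbb E\tilde\delta_{t-1}^2$, and $\Omega=Q^{-1}\sum_t\mathbb E(\delta_{t-1}^2e_t^2)$. Define
$$V=\Omega\Big(\frac{1-\varrho^2}{\tilde Q}+\frac{\varrho^2}{Q}\Big).$$
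Lemma B.3 shows that $V\asymp(T\tau)^{-1}$.

**Theorem 1.** *There is $c_0\in(0,1/8]$, depending only on the constants in Assumptions 1 and 2, with the following property. Let $(n,T)\to\infty$ with $G\le c_0T$ and $nTq^{2G}\to0$. Along every sequence of laws in $\mathcal P$:*

*(i) $(\hat\beta-\beta)/\hat\varsigma\to_d\mathcal N(0,1)$, and $nT\tau\hat\varsigma^2$ is bounded and bounded away from zero in probability.*

*(ii) If also $G/T\to0$ and $\mathbb E\alpha^2=o(T/\log T)$, then $n\hat\varsigma^2/V\to_p1$.*

Since the sequence of laws is arbitrary, the convergence in (i) is uniform over $\mathcal P$.

**Corollary 1.** *(i) If $\log n=o(T)$, then $G=\lceil\sqrt{T\log(nT)}\,\rceil$ satisfies all the conditions on $G$ in Theorem 1.*

*(ii) For arbitrary $(n,T)\to\infty$, take $G=\lfloor c_0T\rfloor$ and use only the first $n'=\min\{n,\lfloor q^{-G}\rfloor\}$ units. Then Theorem 1(i) holds with $n'$ in place of $n$. No unit is discarded, for large $T$, if $\log n\le cT$ with $c<c_0\log(1/q)$.*

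The rule in (i) requires no knowledge of the constants. The rule in (ii) does.

**Remark 2.** At $\rho=1$, we have $T^2V\to(6-4\varrho^2)\sigma_e^2/\omega^2$. The variance of DIVX is of order $1/(nT^{1+\theta})$, so its asymptotic relative efficiency is zero. The ratio vanishes like $T^{\theta-1}$, which is slow at the usual choice $\theta=0.95$.

### 3.2 The efficiency bound

A *Gaussian design* has parameters $\rho$ and $\vartheta=(\beta,\kappa,\sigma_u,g)$, where $g(z)=\sum_jg_jz^j$ is scalar. It sets $\alpha=\delta_0=0$ and
$$v_t=g(L)\varepsilon_t,\qquad e_t=\kappa\varepsilon_t+u_t.$$
Here $L$ is the lag operator, and $\varepsilon_t\sim\mathcal N(0,1)$ and $u_t\sim\mathcal N(0,\sigma_u^2)$ are all independent. These designs lie within the model of LMS, and for them $V=\sigma_u^2/\tilde Q+\kappa^2/Q$.

**Theorem 2.** *Let $P$ be a sequence of Gaussian designs with $\mu_i=0$ and arbitrary roots $\rho_T$, satisfying Assumptions 1 and 2 with $C_0/2$ in place of $C_0$. Suppose that $\kappa$, $\sigma_u>0$ and $g$ are fixed, that $g$ has no zero in $|z|\le1$, and that $\beta=\beta_0+h\sqrt{V/n}$ with $h>0$. As $(n,T)\to\infty$, any test of $\beta=\beta_0$ with size at most $1-\Phi(\bar z)+o(1)$ over $\mathcal P$ has power at most $\Phi(h-\bar z)+o(1)$ under $P$.*

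When $\log n=o(T)$, the one-sided $t$-test of Algorithm 1 attains this bound. In particular, no estimator that is uniformly asymptotically normal over $\mathcal P$ has an asymptotic variance below $V/n$ at these designs.

### 3.3 Failure of all estimators in very wide panels

Let $|g|_*=\sup_j|g_j|q^{-j}$, and let $\Theta$ be the set of $\vartheta$ with
$$|\beta|<1,\qquad \kappa,\sigma_u\in(\tfrac12,1),\qquad g_jq^{-j}\to0,\qquad |g-1|_*<(1-q)/2.$$
These designs belong to $\mathcal P$ when $C_0$ and $\chi$ are large enough.

In this subsection the data are $(x,\tilde y)$. This loses nothing, because the unrestricted $\mu_i$ may be chosen so that $y=\tilde y$.

**Theorem 3.** *Let $n=n_T$.*

*(i) If $\limsup\log n/T>0$, no estimator satisfies $\sqrt{n/V}(\hat\beta-\beta)\to_d\mathcal N(0,1)$, uniformly over $|\rho-1|\le1/T$, for every fixed $\vartheta\in\Theta$.*

*(ii) If $\limsup\log n/T>12\log(1/q)$, no estimator is $\sqrt nT$-consistent at $\rho=1$ for every fixed $\vartheta\in\Theta$.*

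*(iii) For every large $T$, there are two designs in $\Theta$ with $\rho=1$ that give the data the same law, although their slopes differ by $2q^{6T}/T^2$.*

Part (i) demands uniformity only in $\rho$, as in LMS, and part (ii) demands none. Together with Corollary 1, part (i) shows that efficient estimation is possible if and only if $\log n=o(T)$.

## 4 Conclusion

The Nickell–Stambaugh bias can be removed with no loss of rate or efficiency as long as the cross section is subexponential in $T$, and this range cannot be extended.

Some questions remain open. The threshold for the optimal rate is determined only up to a constant factor in $\log n/T$. We have not found the efficient constant when $\mathbb E\alpha^2\asymp T$. The results are asymptotic and concern one regressor, and we make no claim about finite-sample performance.

## Appendix A: Proofs of Main Theoretical Results

### A.1 Proofs for the estimator

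We use the notation
$$u_t=e_t-\phi\eta_t,\qquad \sigma_u^2=\sigma_e^2(1-\varrho^2),\qquad \bar\alpha=(1-\rho)\alpha,\qquad S_0=\sum_t\delta_{t-1}e_t.$$
The series $u$ and $\eta$ are uncorrelated at all dates. Also $\|\bar\alpha\|_4\lesssim\tau^{-1/2}$ and $\mathbb ES_0^2=\Omega Q$.

Say that an estimator $\hat b$ with scores $\hat\psi_i$ has *influence function* $\psi$ if $\mathbb E\psi=0$, the variables $(\nu\psi)^2$ are uniformly integrable, and
$$\hat b-\beta=\frac1n\sum_i\psi_i+o_p\Big(\frac1{\sqrt n\,\nu}\Big),\qquad \frac1n\sum_i(\hat\psi_i-\psi_i)^2=o_p(\nu^{-2}).$$
We repeatedly use Chebyshev's inequality: an average of $n$ i.i.d. variables with $L^2$ norm $O(a)$ differs from its mean by $O_p(a/\sqrt n)$.

**Proposition A.1.** *There is $c_1>0$ such that, if $\tau\le c_1T$, then $\hat\beta^R$ has an influence function $\psi^R$ with $\|\psi^R-S_0/Q\|_2\lesssim\nu^{-1}(\tau/T)^{1/4}$.*

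*Proof.* Let $\bar\delta_t=t^{-1}\sum_{j<t}\delta_j$. Then
$$\zeta_t-\delta_{t-1}=-\bar\delta_t-\sum_{s\le t}\frac{\delta_{s-1}}{T-s+1}+\sum_{s\le t}\frac{\bar\delta_s}{T-s+1}.$$
Put $j=T-t+1$. By Lemma B.3(ii), the first two terms have $L^4$ norms $O(\tau^{3/4}t^{-1/4})$ and $O(\tau^{3/4}j^{-1/4})$. The norm of the third is at most a multiple of
$$\tau^{3/4}\sum_{s\le t}\frac{s^{-1/4}}{T-s+1}\lesssim\tau^{3/4}T^{-1/4}\{1+\log(T/j)\}\lesssim\tau^{3/4}j^{-1/4}.$$
Hence
$$\sum_t\|\zeta_t-\delta_{t-1}\|_4^2\lesssim\nu^2(\tau/T)^{1/2}.\tag{2}$$

Since $\sum_t\zeta_t=0$, we have $\sum_t\zeta_tx_{t-1}=\sum_t\zeta_t\delta_{t-1}$. By (2), this variable has $L^2$ norm $O(\nu^2)$ and mean $D=Q\{1+O((\tau/T)^{1/4})\}$. Thus $D\asymp\nu^2$ when $c_1$ is small.

Set $\psi^R=D^{-1}\sum_t\zeta_te_t$. This is a martingale sum, so (2) gives the stated bound and Lemma B.2(i) gives uniform integrability. The denominator of $\hat\psi_i^R$ is $D\{1+o_p(1)\}$, which yields the expansion of $\hat\beta^R$. The numerator of $\hat\psi^R_i$ is $D\psi_i^R-(\hat\beta^R-\beta)\sum_t\zeta_{i,t}\delta_{i,t-1}$. Its second term has root mean square $O_p(\nu/\sqrt n)$ over $i$. ∎

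**Proposition A.2.** *Suppose that*
$$T/\tau\lesssim\log T,\qquad G\lesssim\tau,\qquad G\le T/8,\qquad nTq^{2G}\to0.\tag{3}$$
*Then $\hat\beta^L$ has an influence function $\psi^L$ with $\mathbb E(\psi^LS_0)=\sigma_e^2+o(1)$. If also $G/\tau\to0$ and $\mathbb E\alpha^2=o(\tau)$, then $\mathbb E(\psi^L)^2/V\to1$.*

*Proof.* Write $k=k_\rho$ and $K=K_\rho$. For a series $f$, let $M(a;f)=\sum_sz_s(a)f_s$, and let $\bar M$ be its average over units. Let $\delta_-$ denote the series $\delta_{s-1}$. Define
$$S_1=\sum_{r,s}K(r,s)(\eta_r+\bar\alpha)u_s,\qquad S_2=\sum_{r,s}k(r,s)\eta_r(\eta_s+\bar\alpha).$$
Both have mean zero. Condition (3) gives $\tau\to\infty$, $\rho^G\asymp1$, $\nu^2\gtrsim T^2/\log T$, and $Tq^G=o(\sqrt{T/n})$.

**Step I (replacing $v$ by $\eta$).** Let $A$ be $k$ or $K$, and let $f$ be a short-memory series in the sense of Appendix B. Summation by parts, Lemma B.4(ii) and Lemma B.1(ii) show that
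$$\sum_{r,s}A(r,s)(v_r-\eta_r)f_s\quad\text{and}\quad\sum_{r,s}A(r,s)f_r(v_s-\eta_s)$$
have $L^2$ norm $O(\sqrt T)$. Indeed, the differenced kernel is bounded, has squared norm $O(T)$, and vanishes for $|r-s|<G$.

The same bound holds with $\bar\alpha$ in place of $f$. The row and column sums of $A$ are $O(\tau)$ with $O(1)$ increments, so Lemma B.1(i) gives the bound $\tau^{-1/2}(\tau+\sqrt T)\lesssim\sqrt T$.

Since $z_s(\rho)=\sum_rK(r,s)(v_r+\bar\alpha)$ and $\alpha$ is uncorrelated with $e$ and $v$, we obtain
$$\|M(\rho;e-\phi v)-S_1\|_2=o(\nu),\qquad |\mathbb EM(\rho;e)|+|\mathbb EM(\rho;v)|\lesssim Tq^G.\tag{4}$$
Lemmas B.1(i), B.3(i) and B.4 also give
$$\mathbb EM(\rho;\delta_-)=\omega^2|K|^2+O(T\sqrt\tau).\tag{5}$$

**Step II (the estimator of $\rho$).** We have $\hat\rho-\rho=\sum_iN_i/\sum_id_i$, where $N=\sum_{t\ge G+2}(x_{t-G-1}-x_0)(v_t+\bar\alpha)$. Also
$$x_{t-G-1}-x_0=\rho^{-G}\sum_rk(r,t)v_r+b_t\delta_0,\qquad b_t=(\rho^{t-G-1}-1)\mathbf 1\{t\ge G+2\}.$$
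The sequence $b_t$ is bounded and monotone. Since $|\mathbb E(\delta_0v_t)|\lesssim\sqrt\tau q^t$, Assumption 1 and Lemma B.1(ii) give $|\mathbb EN|\lesssim Tq^G$.

The terms of $N$ that contain $\delta_0$ are $o(\nu)$ in $L^2$, because
$$\Big\|\bar\alpha\delta_0\sum_tb_t\Big\|_2\lesssim\frac T\tau T^{1-\xi/2},\qquad \Big\|\delta_0\sum_tb_t(v_t-\eta_t)\Big\|_2\lesssim\sqrt\tau,$$
and, by Assumption 2(i)–(ii),
$$\mathbb E\Big(\delta_0\sum_tb_t\eta_t\Big)^2\lesssim\mathbb E\Big(\delta_0^2\sum_t\eta_t^2\Big)\lesssim T\,\mathbb E\delta_0^2+\|\delta_0^2\|_2\sqrt T\lesssim T^{2-\xi}.$$
Step I therefore gives $\|N-\rho^{-G}S_2\|_2=o(\nu)$. Similarly, $\|d\|_2\lesssim\nu^2$ and $\mathbb Ed=\rho^{-G}\omega^2|k|^2+O(T\sqrt\tau+T^{2-\xi})$. It follows that
$$\hat\rho-\rho=\frac1n\sum_i\frac{S_{2,i}}{\omega^2|k|^2}+o_p\Big(\frac1{\sqrt n\,\nu}\Big)=O_p\Big(\frac1{\sqrt n\,\nu}\Big).\tag{6}$$
In particular, with probability tending to one, $\hat\rho$ lies in the interval $\mathcal I$ of Lemma B.4. By that lemma and (5),
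$$\bar M(\hat\rho;\delta_-)=\omega^2|K|^2\{1+o_p(1)\}.\tag{7}$$

**Step III (the estimator of $\phi$).** By (7) and Lemma B.4(iv), $\check\beta-\beta=O_p(1/\nu)$. Consider a block $t+1,\dots,t+m$.

The difference $x_{t+m}-x_t$ equals the block sum of $\eta_s$, up to an error of $L^4$ norm $O(1+m/\sqrt\tau)=o(\sqrt m)$. The block sum of $\check e_s$ equals that of $e_s$, minus $(m/T)\sum_{s=1}^Te_s$, minus $\check\beta-\beta$ times the block sum of $\tilde\delta_{s-1}$. The last two terms have root mean square $O_p(1+m\sqrt\tau/\nu)=O_p(1)$ over units and blocks.

Divide the numerator and denominator of $\hat\phi$ by $nm(T-m+1)$. By Chebyshev's inequality they equal $\phi\omega^2+o_p(1)$ and $\omega^2+o_p(1)$. Hence $\hat\phi-\phi\to_p0$.

**Step IV (expansion).** Substituting (1) into the definition of $\hat\beta^L$ gives
$$\hat\beta^L-\beta=\hat\phi(\hat\rho-\rho)+\frac{\bar M(\hat\rho;e-\phi v)-(\hat\phi-\phi)\bar M(\hat\rho;v)}{\bar M(\hat\rho;\delta_-)}.\tag{8}$$
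By (4), (6) and Lemma B.4(iv), $\bar M(\hat\rho;v)=O_p(\nu/\sqrt n)$. So the term with $\hat\phi-\phi$ is negligible.

For $f=e-\phi v$, the derivative in $a$ satisfies
$$\mathbb E\,\partial M(\rho;f)=\sum_{r,s}\partial K_\rho(r,s)\mathbb E(v_rf_s)-\sum_r\mathbb E\Big[\delta_{r-1}\sum_sK(r,s)f_s\Big].$$
The first sum is $O(\tau Tq^G)$. In the second, $\sum_sK(r,s)f_s$ differs from $\sum_sK(r,s)u_s$ by $O(1)$ in $L^2$. The latter has norm $O(\sqrt\tau)$ and is uncorrelated with $\delta_0$ and with $\eta$. By Lemma B.3(i), the second sum is $O(T\sqrt\tau)$.

Hence $\partial\bar M(\rho;f)=o_p(\nu^2)$. Taylor's formula with Lemma B.4(iv) now yields
$$\bar M(\hat\rho;f)=\bar M(\rho;f)+o_p(\nu/\sqrt n)+O_p(\nu/n).$$
With (4) and (6)–(8), this gives the required expansion with
$$\psi^L=\frac{S_1}{\omega^2|K|^2}+\frac{\phi S_2}{\omega^2|k|^2}.$$

The two numerators in $\hat\psi_i^L$ are
$$M_i(\hat\rho;e-\hat\phi v)+\{\beta-\hat\beta^L+\hat\phi(\hat\rho-\rho)\}M_i(\hat\rho;\delta_-)\qquad\text{and}\qquad N_i-(\hat\rho-\rho)d_i.$$
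By the bounds above, they differ from $S_{1,i}$ and $\rho^{-G}S_{2,i}$ by $o_p(\nu)$ in root mean square over $i$. This proves the condition on the scores.

**Step V (moments).** Collecting terms by their latest date,
$$S_1=\sum_t\Big\{\Big(\sum_{r<t}K(r,t)\eta_r+\bar\alpha\sum_rK(r,t)\Big)u_t+\Big(\sum_{s<t}K(t,s)u_s\Big)\eta_t\Big\},$$
$$S_2=\sum_t\Big(\sum_{r<t}k(r,t)\eta_r+\bar\alpha\sum_sk(t,s)\Big)\eta_t,\qquad S_0=\sum_t\delta_{t-1}(u_t+\phi\eta_t).$$
The coefficients of $u_t$ and $\eta_t$ are predictable. By Lemmas B.3(i) and B.4, they have $L^4$ norm $O(\sqrt\tau)$ and increments of $L^4$ norm $O(1)$. Lemma B.2(i) gives uniform integrability. Lemma B.2(ii) gives, up to $o(\nu^2)$,
$$\mathbb ES_1^2=\omega^2\sigma_u^2|K|^2+O(T\mathbb E\alpha^2),\qquad \mathbb ES_2^2=\omega^4|k|^2+O(T\mathbb E\alpha^2),\qquad \mathbb ES_1S_2=0,$$
$$\mathbb ES_1S_0=\omega^2\sigma_u^2|K|^2,\qquad \mathbb ES_2S_0=\phi\omega^4|k|^2.$$
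Thus $\mathbb E(\psi^LS_0)=\sigma_u^2+\phi^2\omega^2+o(1)=\sigma_e^2+o(1)$.

If $\mathbb E\alpha^2=o(\tau)$, then
$$\mathbb E(\psi^L)^2=\frac{\sigma_e^2(1-\varrho^2)}{\omega^2|K|^2}+\frac{\sigma_e^2\varrho^2}{\omega^2|k|^2}+o(\nu^{-2}).$$
When $G/\tau\to0$, this is $V\{1+o(1)\}$ by Lemmas B.3(iv) and B.4(iii). ∎

**Proof of Theorem 1.** Let $\lambda=\sum_t\mathbb E(\Delta x_t)^2/\mathbb E(x_T-x_0)^2$. By Lemma B.3, $\lambda\asymp T/\tau$ and $\hat\lambda/\lambda\to_p1$. It suffices to consider subsequences on which $\lambda/\lambda_0\to l\in[0,\infty]$. Then $\hat p\to_pp$ for some constant $p$.

Call $\hat\beta^L$ *active* if $l\le2$, and $\hat\beta^R$ *active* if $l\ge1$. An inactive estimator has weight zero with probability tending to one.

If $\hat\beta^L$ is active, then $T/\tau\lesssim\lambda_0\le\log T$ and $G/\tau\lesssim\sqrt{G/T}$, so (3) holds. If $\hat\beta^R$ is active, then $\tau/T\lesssim1/\lambda_0\le\max\{1/\log T,\sqrt{c_0}\}$, so Proposition A.1 applies when $c_0$ is small. Hence $\hat\beta$ has influence function $\psi=p\psi^L+(1-p)\psi^R$.

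By the two propositions,
$$\mathbb E(\psi S_0)\ge p\sigma_e^2+(1-p)\Omega-O(c_0^{1/8})-o(1)\ge\frac1{2C_0}$$
when $c_0$ is small and $T$ is large. The Cauchy–Schwarz inequality gives $\mathbb E\psi^2\asymp\nu^{-2}$. Uniform integrability then yields Lindeberg's condition and $n^{-1}\sum_i\psi_i^2/\mathbb E\psi^2\to_p1$. This proves (i), and shows that $n\hat\varsigma^2/\mathbb E\psi^2\to_p1$.

For (ii), note that $\lambda_0\to\infty$. If $\hat\beta^R$ is active, then $\tau/T\to0$. So $\|\psi^R-S_0/Q\|_2=o(1/\nu)$, and $\mathbb E(S_0/Q)^2=\Omega/Q\sim V$ by Lemma B.3(iv). If $\hat\beta^L$ is active, then $G/\tau\to0$ and $\mathbb E\alpha^2=o(\tau)$, so $\mathbb E(\psi^L)^2\sim V$. If both are active, then $\Omega-\sigma_e^2\to0$ and
$$\|\psi^L-S_0/Q\|_2^2=V-2\sigma_e^2/Q+\Omega/Q+o(\nu^{-2})=o(\nu^{-2}).$$
In every case $\mathbb E\psi^2\sim V$. ∎

**Proof of Corollary 1.** In (i), $G/T\to0$ and $G/\log(nT)\to\infty$. In (ii), $n'\to\infty$ and $n'Tq^{2G}\le Tq^G\to0$. ∎

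### A.2 Proofs of the lower bounds

We use the following consequence of the Neyman–Pearson lemma and Le Cam's third lemma (van der Vaart, 1998, Chapters 6 and 15). Suppose that $\log(dP/dP')\to_d\mathcal N(-\sigma^2/2,\sigma^2)$ under $P'$. Then a test with rejection probability at most $1-\Phi(\bar z)+o(1)$ under $P'$ has rejection probability at most $\Phi(\sigma-\bar z)+o(1)$ under $P$. Also, the total variation distance between $P$ and $P'$ tends to $2\Phi(\sigma/2)-1$.

**Proof of Theorem 2.**

**Step I (likelihood ratio).** Let $P'$ be a Gaussian design with slope $\beta-b$, the same $\kappa$ and $\sigma_u$, root $\rho'$, and filter $g'$ with $g'_0=g_0$. Reveal $\{\varepsilon_t\}_{t\le0}$ to the statistician. Its law is the same under both designs, and revealing it can only help a test.

Write $1/g(z)=\sum_j\gamma_jz^j$. The $\gamma_j$ decay geometrically. Under $P'$, solving the equations of $P$ for the innovation at date $t$ gives $\varepsilon_t+A_t$, where
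$$A_t=\sum_{j=0}^{t-1}\gamma_j\{(\rho'-\rho)\delta_{t-1-j}+(g'-g)(L)\varepsilon_{t-j}\}.\tag{9}$$
The variable $A_t$ is linear in $\{\varepsilon_s\}_{s<t}$.

Under $P'$, let $\mu$ be the time average of $b\delta_{t-1}+\kappa A_t$. Solving the outcome equation of $P$ for $u_t$ then gives $u_t-B_t$, where $B_t=b\tilde\delta_{t-1}+\kappa\tilde A_t$. Hence
$$\log\frac{dP}{dP'}=\sum_i(Y_i-\tfrac12I_i),\qquad Y=\sum_t\Big(\frac{B_tu_t}{\sigma_u^2}-A_t\varepsilon_t\Big),\qquad I=\sum_t\Big(A_t^2+\frac{B_t^2}{\sigma_u^2}\Big).$$
Under $P'$, $\mathbb EY=0$ and $\mathbb EY^2=\mathbb EI$. Both $Y$ and $I$ are Gaussian quadratic forms, whose $L^p$ norms are equivalent. So $\|Y\|_4^2+\|I\|_2\lesssim\mathbb EI$. By Lyapunov's theorem, the log likelihood ratio tends to $\mathcal N(-\sigma^2/2,\sigma^2)$ whenever $n\mathbb EI\to\sigma^2$.

**Step II (least favorable perturbation).** Take $b=h\sqrt{V/n}$ and $a=-\kappa b/(QV)$. Both are $O(1/(\sqrt n\,\nu))$. Passing to subsequences, there are two cases.

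If $\tau\to\infty$, take $g'=g$ and $\rho'=\rho+ag(1)$. Since $g(1)\sum_j\gamma_j=1$ and $\|\delta_t-\delta_{t-j}\|_2\lesssim j$, equation (9) gives $\|A_t-a\delta_{t-1}\|_2=O(|a|)$.

If $\tau$ is bounded, take $\rho'=\rho$ and $g'=g(1+a\Pi)$. Here $\Pi(z)=\sum_{l=0}^J\pi_lz^{l+1}$ with $\pi_l=\sum_{j\le l}\rho^{l-j}g_j$, and $J\to\infty$ so slowly that $aq^{-J}\to0$. Then $|g'-g|_*\to0$. By (9), $A_t$ equals $a\Pi(L)\varepsilon_t$ up to an $L^2$ error $O(|a|\sum_{j\ge t}|\gamma_j|)$. Also $\|\Pi(L)\varepsilon_t-\delta_{t-1}\|_2\to0$ as $t,T\to\infty$, since $|\rho|$ is bounded away from one.

In both cases $P'\in\mathcal P$ eventually, and $\sum_t\|A_t-a\delta_{t-1}\|_2^2=o(b^2\nu^2)$. When the two designs are driven by the same innovations, their values of $\delta_t$ differ by $O(|a|\tau^{3/2})=o(\sqrt\tau)$ in $L^2$. So $Q$ and $\tilde Q$ change only by factors $1+o(1)$.

Since $b+\kappa a=b\sigma_u^2/(\tilde QV)$, we get
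$$\mathbb EI\sim a^2Q+(b+\kappa a)^2\tilde Q/\sigma_u^2=b^2/V.$$
Thus $\sigma=h$. The design $P'$ satisfies the null hypothesis, so the theorem follows. ∎

**Proof of Theorem 3.** We use the classical Baire category argument to pass from fixed designs to drifting ones. The set $\Theta$ is open in a Banach space, and polynomial filters are dense in it. For fixed $(n,T,\rho)$, the data have a Gaussian law of constant rank whose covariance is continuous in $\vartheta$. The law is therefore continuous in total variation.

In (i) and (ii), we work along a subsequence on which $\log n/T$ stays above a constant that exceeds the stated threshold. In both parts $|g(z)-1|<1/2$ on the unit disc for every design in $\Theta$.

**Part (i).** Choose $c\in(0,1)$ such that $q^{-cT}/\sqrt n\to0$, and let $J=\lfloor cT\rfloor$. For $\vartheta\in\Theta$, let $P$ be the corresponding design with $\rho=1$. Take $b=\sqrt{V/n}$ and $a=-\kappa b/(QV)$ as before, and put $a'=-\iota\kappa b$ for a small $\iota>0$.

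Define $P'$ as in Step I above, with
$$\rho'=1+ag(1),\qquad g'(z)=g(z)+a'g(1)^2(z+\dots+z^J).$$
Then $|g'-g|_*\to0$ and $T|\rho'-1|\to0$. Under common innovations, $\delta_t$ again changes by $o(\sqrt T)$ in $L^2$.

Let $W_t=g(1)(\varepsilon_{t-1}+\dots+\varepsilon_{t-J})$. By (9), $\sum_t\|A_t-a\delta_{t-1}-a'W_t\|_2^2=O(b^2T)$. Expanding the squares in $I$ gives
$$\mathbb EI=\frac{b^2}V\Big\{1-2\iota\kappa^2\Big(\frac{\sum_t\mathbb E\tilde\delta_{t-1}W_t}{\tilde Q}-\frac{\sum_t\mathbb E\delta_{t-1}W_t}{Q}\Big)+O(\iota^2)+o(1)\Big\}.$$
After division by $g(1)^2T^2$, the quantities $Q$, $\tilde Q$, $\sum_t\mathbb E\delta_{t-1}W_t$ and $\sum_t\mathbb E\tilde\delta_{t-1}W_t$ tend respectively to
$$\frac12,\qquad \frac16,\qquad \int_0^1\min(r,c)\,dr=c-\frac{c^2}2,\qquad \int_0^1(1-r)\min(r,c)\,dr=\frac c2-\frac{c^2}2+\frac{c^3}6.$$
The difference of the two ratios therefore tends to $c(1-c)^2>0$. The constant in $O(\iota^2)$ is uniform over $\Theta$. So we can fix $\iota$ and $\sigma_0<1$, not depending on $\vartheta$, such that $\limsup n\mathbb EI\le\sigma_0^2$. The total variation distance between $P$ and $P'$ is then at most $2\Phi(\sigma_0/2)-1+o(1)$.

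Suppose that an estimator as in (i) exists, and fix $\epsilon>0$. Let $F_k$ be the set of $\vartheta$ for which the law of $\sqrt{n/V}(\hat\beta-\beta)$ is within Prokhorov distance $\epsilon$ of $\mathcal N(0,1)$, for all $T\ge k$ and all $|\rho-1|\le1/T$. These sets are closed in $\Theta$ and cover it, so one of them contains a ball.

Build $P$ and $P'$ from the center of this ball. For large $T$ both lie in the ball. The event $\{\hat\beta>\beta-b/2\}$ then shows that their total variation distance is at least $2\Phi(1/2)-1-O(\epsilon)-o(1)$. This is a contradiction for small $\epsilon$.

**A construction for parts (ii) and (iii).** Let $\vartheta\in\Theta$ have a polynomial filter $g$ of degree $d$, and put $T'=T+d$. For real $c$ with $|c|T'$ small, define
$$\kappa_c=\kappa+|c|T',\qquad f(z)=\kappa_c^{-1}\Big(\kappa+c\sum_{j<T'}z^j\Big).$$
On the unit circle, $0\le1-|f|^2\lesssim|c|T'$. By the Fejér–Riesz theorem, there is a real polynomial $f^\dagger$ of degree less than $T'$ with $|f^\dagger|^2=1-|f|^2$ on the circle. Its coefficients are $O(\sqrt{|c|T'})$.

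Put $F=f+z^{2T'}f^\dagger$ and $\varepsilon^*_t=F(L)\varepsilon_t$. The two blocks of coefficients of $F$ are more than $T'$ lags apart. Hence $\varepsilon^*_{1-d},\dots,\varepsilon^*_T$ are independent $\mathcal N(0,1)$ variables.

Let $\vartheta_c$ be the design with slope $\beta+c/g(1)$, filter $gF$, $\operatorname{cov}(e_t,\varepsilon_t)=\kappa_c$, and $\operatorname{var}(e_t)=\sigma_u^2+\kappa^2+\kappa c$. Its distance from $\vartheta$ is
$$O\big(\sqrt{|c|T'}\,q^{-3T'}\big).\tag{10}$$

Take $\rho=1$. For $1\le t\le T$ and $1-d\le r\le T$, we have $\operatorname{cov}(e_t,\varepsilon_r^*)=\kappa\mathbf 1\{r=t\}+c\mathbf 1\{r\ge t\}$. Thus
$$e_t=\kappa\varepsilon_t^*+c\sum_{r=t}^T\varepsilon_r^*+e_t^\perp,$$
where $e^\perp$ is independent of these $\varepsilon^*_r$. Let $U$ be the $T\times T$ matrix with ones on and above the diagonal. Since $U+U'=I_T+\mathbf 1\mathbf 1'$,
$$\operatorname{var}(e^\perp)=\sigma_u^2I_T-\kappa c\,\mathbf 1\mathbf 1'-c^2UU'.$$
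Demeaning removes the middle term, so the law of $\tilde e^\perp$ is the same for $c$ and $-c$.

Next, $x_{t-1}=g(1)\sum_{r=1}^{t-1}\varepsilon_r^*+R_t$. Here $R_t$ is a linear function of $\varepsilon^*$ that does not depend on $c$, satisfies $\|R_t\|_2=O(1)$, and vanishes if $d=0$. Therefore
$$\tilde y_t=\beta\tilde x_{t-1}+\kappa\tilde\varepsilon_t^*+\frac{c}{g(1)}\tilde R_t+\tilde e_t^\perp.$$
Given $\varepsilon^*$, the designs $\vartheta_c$ and $\vartheta_{-c}$ differ only in the sign of the third term. The nonzero eigenvalues of $\operatorname{var}(\tilde e^\perp)$ are at least $\sigma_u^2-c^2T^2$. So the Kullback–Leibler divergence between the two laws of the sample is $O(nc^2T)$, and it is zero if $d=0$.

**Part (iii).** Take $\vartheta=(0,\tfrac34,\tfrac34,1)$ and $c=q^{6T}/T^2$. By (10), $\vartheta_{\pm c}\in\Theta$ for large $T$.

**Part (ii).** Suppose that such an estimator exists. The sets
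$$F_k=\{\vartheta:\ P_\vartheta(\sqrt nT|\hat\beta-\beta|>k)\le1/4\text{ for all }T\ge k\}$$
are closed in $\Theta$ and cover it. So one of them contains a ball, whose center we may take to have a polynomial filter.

Let $c=2kg(1)/(\sqrt nT)$. The bound (10) is $O(n^{-1/4}q^{-3T})=o(1)$, so $\vartheta_{\pm c}\in F_k$ for large $T$. Their slopes differ by $4k/(\sqrt nT)$, so their total variation distance is at least $1/2$. But their divergence is $O(1/T)$, which contradicts Pinsker's inequality. ∎

## Appendix B: Supporting Lemmas

A *short-memory series* is a series $f_t=\sum_{j\ge0}c_j'w_{t-j}$ with $|c_j|\lesssim q^j$. The series $e$, $v$, $\eta$ and $u$ are examples. By the Beveridge–Nelson decomposition, $v_t-\eta_t=f_{t-1}-f_t$ for one such series.

We use Burkholder's inequality in the form $\|\sum_tm_t\|_4^2\lesssim\sum_t\|m_t\|_4^2$ for martingale differences $m_t$. We also use that $\sum_{j\le T}|\rho|^{pj}\asymp\tau$ for each fixed $p>0$.

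**Lemma B.1.** *Let $f$ and $f'$ be short-memory series.*

*(i) For a deterministic sequence $b$, extended by zero, $\|\sum_tb_tf_t\|_4\lesssim|b|$ and $\|\sum_tb_t(v_t-\eta_t)\|_4\lesssim|\Delta b|$.*

*(ii) Let $A(r,s)$, $0\le r,s\le T$, be deterministic and vanish for $|r-s|<G$. Then $S=\sum_{r,s}A(r,s)f_rf'_s$ satisfies*
$$|\mathbb ES|\lesssim Tq^G|A|_\infty,\qquad \|S\|_2\lesssim|A|+Tq^G|A|_\infty.$$

*Proof.* For (i), apply Burkholder's inequality at each lag and sum over lags. The second bound follows by summation by parts.

For (ii), fix lags $j$ and $l$, whose weight is $O(q^{j+l})$. The terms with $r-j>s-l$ form a martingale sum with $L^2$ norm $O(|A|)$, by (i) and Hölder's inequality. So do the terms with $r-j<s-l$. There are at most $T+1$ terms with $r-j=s-l$, and they vanish unless $|j-l|\ge G$. Finally, $\sum_{|j-l|\ge G}q^{j+l}\lesssim q^G$. ∎

**Lemma B.2.** *Let $A_t$ and $B_t$ be $\mathcal F_{t-1}$-measurable vectors, and let $S_A=\sum_{t=1}^TA_t'w_t$.*

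*(i) The variables $S_A^2$ are uniformly integrable over all $A$ with $\sum_t\|A_t\|_4^2\lesssim1$.*

*(ii) Suppose that $\tau\to\infty$, and that $A_t$ and $B_t$ have $L^4$ norms $O(\sqrt\tau)$ and increments of $L^4$ norm $O(1)$. Then $\mathbb E(S_AS_B)=\sum_t\mathbb E(A_t'\Sigma B_t)+o(\nu^2)$.*

*Proof.* (i) Put $a_t=\|A_t\|_4$. Replace $A_t$ by $A_t\mathbf 1\{|A_t|\le Ma_t\}$, and replace $w_t$ by $w_t\mathbf 1\{|w_t|\le M\}$ minus its conditional mean. The resulting sum has fourth moment $O(M^8)$. The squared $L^2$ error is at most a multiple of
$$\sum_ta_t^2\big\{\|w_t\mathbf 1\{|A_t|>Ma_t\}\|_4^2+\chi(M)^{1/2}\big\}.$$
This tends to zero uniformly as $M\to\infty$, because $P(|A_t|>Ma_t)\le M^{-4}$ and $|w_t|^4$ is uniformly integrable.

(ii) The difference to be bounded is $\sum_t\mathbb E[A_t'(w_tw_t'-\Sigma)B_t]$. Split the sample into blocks of length $m\asymp\tau^{1/3}$, and freeze $A_t$ and $B_t$ at the start of each block. Freezing costs $O(Tm\sqrt\tau)$. By Assumption 2(ii), each frozen block contributes $O(\tau\sqrt m)$. The total is $O(T\tau^{5/6})$. ∎

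Let $k^\circ(r,s)=\rho^{s-1-r}\mathbf 1\{s>r\}$ for $1\le r,s\le T$. Define
$$H=|k^\circ|^2,\qquad \tilde H=H-\frac1T\sum_r\Big(\sum_sk^\circ(r,s)\Big)^2,\qquad X_t=\sum_{r=1}^t\rho^{t-r}\eta_r.$$

**Lemma B.3.** *For large $T$:*

*(i) $\|\delta_t\|_4\lesssim\sqrt\tau$, $\|\Delta\delta_t\|_4\lesssim1$, and $\|\delta_t-\rho^t\delta_0-X_t\|_4\lesssim1$.*

*(ii) $\|\sum_tb_t\delta_t\|_4\lesssim\tau^{3/4}|b|_{4/3}$ for deterministic $b$.*

*(iii) If $s\ge0$ and $t-s\ge T/2$, then $\|\Delta\delta_t\|_2\asymp1$ and $\|\delta_t-\delta_s\|_2^2\asymp\tau$.*

*(iv) $Q\asymp\tilde Q\asymp\nu^2$, $Q-\tilde Q\lesssim\nu^2(\tau/T)^{1/2}$, and $1/C_0\le\Omega\lesssim1$. If $\tau\to\infty$, then $\Omega-\sigma_e^2\to0$, $Q=\omega^2H+o(\nu^2)$, and $\tilde Q=\omega^2\tilde H+o(\nu^2)$.*

*Proof.* Part (i) follows from Lemma B.1(i) and $|1-\rho|\le1/\tau$.

For (ii), the coefficients of the $v_r$ form a convolution of $b$ with $(\rho^j)$. By Young's inequality, its $\ell^2$ norm is $O(\tau^{3/4}|b|_{4/3})$. By Hölder's inequality, the coefficient of $\delta_0$ is $O(\tau^{1/4}|b|_{4/3})$.

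In (iii), the upper bounds follow from (i). For the lower bounds, let $\pi_l=\sum_{j\le l}\rho^{l-j}g_j$, $\pi_{-1}=0$, and $|c|_\Sigma^2=c'\Sigma c$. Martingale orthogonality gives
$$\|\delta_t-\delta_s\|_2^2\ge\sum_{l<T/2}|\pi_l|_\Sigma^2,\qquad \|\Delta\delta_t\|_2^2\ge\sum_{l<T/2}|\pi_l-\pi_{l-1}|_\Sigma^2.$$
Since $\omega\le\sum_j|g_j|_\Sigma$ and the $g_j$ decay geometrically, $|g_j|_\Sigma\gtrsim1$ for some bounded $j$. As $g_j=\pi_j-\rho\pi_{j-1}$, both sums are bounded away from zero. By the last bound in (i), the square root of the first sum is also at least $\omega(\sum_{l<T/2}\rho^{2l})^{1/2}-O(1)$. The two lower bounds together show that the first sum is $\gtrsim\tau$.

For (iv), apply (iii) to $\tilde Q=T^{-1}\sum_{0\le s<t<T}\mathbb E(\delta_t-\delta_s)^2$. Apply (ii) to $Q-\tilde Q=T\,\mathbb E(T^{-1}\sum_t\delta_{t-1})^2$. The bounds on $\Omega$ follow from Assumption 2. The limits follow from Lemma B.2(ii), part (i), and $\sum_t\rho^{2t}\mathbb E\delta_0^2\lesssim\tau T^{1-\xi}=o(\nu^2)$. ∎

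**Lemma B.4.** *Assume (3). Let $\mathcal I=\{a:|a-\rho|\le1/(2\nu)\}$, $k=k_\rho$ and $K=K_\rho$, and let $\partial$ denote differentiation in $a$.*

*(i) For $a\in\mathcal I$ and $j\le3$,*
$$|\partial^jk_a(r,s)|+|\partial^jK_a(r,s)|\lesssim\tau^j\{e^{-|r-s|/(4\tau)}+\tau/T\}.$$
*The term in braces has row and column sums, and row and column sums of squares, of order $\tau$.*

*(ii) The first differences of $k$ and $K$, in either argument, have $\ell^1$ norm $O(1)$ along each row and column.*

*(iii) $\langle k,k^\circ\rangle=|k|^2\asymp\nu^2$ and $\langle K,k^\circ\rangle=|K|^2\asymp\nu^2$. If $G/\tau\to0$, then $|k|^2=H+o(\nu^2)$ and $|K|^2=\tilde H+o(\nu^2)$.*

*(iv) For $f\in\{e,v\}$ and $j\le2$,*
$$\Big\|\sup_{a\in\mathcal I}|\partial^jM(a;f)|\Big\|_2\lesssim\nu^{1+j},\qquad \Big\|\sup_{a\in\mathcal I}|\partial^jM(a;\delta_-)|\Big\|_2\lesssim\nu^{2+j}.$$

*Proof.* (i) For $a\in\mathcal I$ and $l\le T$, we have $0<a^l\lesssim e^{-l/(2\tau)}$. Also $\#\mathcal S_r\ge T/2$.

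(ii) The row mean subtracted in $K$ is $O(\tau/T)$, and it changes by $O(1/T)$ between adjacent rows. Away from the two edges of the band $|r-s|\le G$, first differences are thus at most $O(1/\tau)$ times the term in braces. Each row and column meets these edges $O(1)$ times.

(iii) The identities hold because $k=k^\circ$ outside the band, and each row of $K$ is an orthogonal projection of the corresponding row of $k$. The upper bounds follow from (i).

For the lower bounds, take $T/4\le r\le T/2$. The set $\mathcal S_r$ contains at least $T/8-1$ dates with $k=0$. Since $G\lesssim\tau$, it also contains $\lfloor\tau/8\rfloor$ dates with $k\gtrsim1$. Hence $\sum_sK(r,s)^2\gtrsim\tau$.

Finally, $|K|^2=|k|^2-\sum_r(\sum_sk(r,s))^2/\#\mathcal S_r$. It follows that $|k|^2-H$ and $|K|^2-\tilde H$ are $O(TG)$.

(iv) Write
$$z_s(a)=\sum_rK_a(r,s)\{v_r+\bar\alpha+(\rho-a)x_{r-1}\}.$$
Fix $a\in\mathcal I$ and $j\le3$, and recall that $\tau\le\nu$. By (i) and Lemma B.1, the three terms contribute to $\|\partial^jM(a;f)\|_2$ at most multiples of
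$$\tau^j\nu,\qquad \tau^{-1/2}\cdot\tau^{j+1}\sqrt T,\qquad \nu^{j-1}\cdot T\sqrt\tau\cdot\sqrt\tau.$$
The last bound uses Minkowski's inequality over $r$. Each of the three is $O(\nu^{1+j})$.

In the same way, $\|\partial^jz_s(a)\|_4\lesssim\nu^j\sqrt\tau$, and hence $\|\partial^jM(a;\delta_-)\|_2\lesssim\nu^{2+j}$. To pass to suprema, use $\sup_{\mathcal I}|F|\le|F(\rho)|+\int_{\mathcal I}|\partial F|$ and the fact that $\mathcal I$ has length $1/\nu$. ∎
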